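\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Or}{\operatorname{Or}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uS}{\underline{S}}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}

\begin{document}

\title{Coherent orientations for arbitrary pseudoholomorphic quilts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the determinant lines of quilts with given Lagrangian labels can be oriented compatibly with gluing if and only if the labels satisfy a twisted relative spin condition, and we classify the coherent orientations. No coloring of the patches is required. With untwisted relative spin structures, orientability fails on every closed quilted surface that has no coloring, even when all seam conditions are Lagrangian tori.
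\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A pseudoholomorphic quilt is a collection of pseudoholomorphic maps from the patches of a surface to various symplectic manifolds, matched along the seams by Lagrangian correspondences. To count quilts with signs one needs orientations that are compatible with gluing. Wehrheim and Woodward \cite[Theorem 1.0.1]{WW} construct such orientations under two hypotheses. The correspondences must be relatively spin, and the patches must admit a {\em coloring} by two colors that differ across every seam. In this paper we find the exact hypothesis. It involves only the correspondences, and is necessary as well as sufficient.

Fix a collection of {\em labels}: symplectic manifolds $M_i$, and Lagrangian correspondences of positive dimension
\[ L_\alpha\subset M_{\alpha_-}^-\times M_{\alpha_+},\qquad \pi_\pm:L_\alpha\to M_{\alpha_\pm}. \]
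Some $M_i$ may be points, so that ordinary boundary conditions are included. We call the labels {\em twisted relatively spin} if every $L_\alpha$ is orientable and there are classes $b_i\in H^2(M_i;\Z_2)$ with
\begin{equation}\label{eq:twisted}
w_2(L_\alpha)+\pi_-^*w_2(M_{\alpha_-})=\pi_-^*b_{\alpha_-}+\pi_+^*b_{\alpha_+}\quad\text{for all }\alpha .
\end{equation}
The relative spin condition of \cite{WW} omits the second term on the left.

For a quilt $u$ with domain $\uS$, let $P_u$ be its linearized problem and $\Or(P_u)$ the set of orientations of the determinant line. Let $P^0_{\uS}$ be the {\em model problem}, which has trivial bundles of the same ranks and constant real boundary conditions on each patch separately. Its gluing signs depend only on the surface and the dimensions, and we take these as the universal signs. A {\em coherent system} is a continuous choice of identifications $\Or(P_u)\cong\Or(P^0_{\uS})$, for all smooth quilts without ends, that commutes with disjoint union and with gluing at nodes (Definition \ref{def:coherent}). The main result is the following.

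\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] {\rm (Existence)} A twisted relative spin structure on the labels, with auxiliary choices at the ends, determines for every quilt $u$ on every quilted surface an isomorphism
\[ \Phi_u:\Or(P_u)\otimes\bigotimes_e o_e\longrightarrow\Or(P^0_{\uS}), \]
continuous in families. Here $o_e$ is a graded two-element set attached to the limit at the end $e$. In particular, orientations of the $o_e$ and of the model orient every regular moduli space. The maps $\Phi_u$ intertwine gluing along ends, and at interior, boundary and seam nodes, with the same operations on the model. Composition of seam conditions acts by the universal isomorphism of Proposition \ref{prop:compose}.
\item[(b)] {\rm (Necessity)} If the determinant lines of all smooth quilts are orientable, then every $L_\alpha$ is orientable. Given orientations of the $L_\alpha$, every coherent system is induced by a twisted relative spin structure.
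\end{enumerate}
Thus coherent systems exist if and only if the labels are twisted relatively spin.
\end{theorem}

On a colored surface, a shift of background classes turns relatively spin labels into twisted relatively spin labels (Example \ref{ex:colored}). So part (a) covers the quilts treated in \cite{WW}. For a single Lagrangian $L\subset M$, part (b) says that the relative spin condition of Fukaya--Oh--Ohta--Ono is necessary for coherent orientations in all genera. To our knowledge this is new even in the absence of seams.

One might hope simply to delete the coloring hypothesis from the theorem of Wehrheim and Woodward. This is not possible.

\begin{theorem}\label{thm:example}
Let $\uS$ be a compact connected quilted surface, with neither ends nor true boundary, whose patches admit no coloring. For some $n$, one can label every patch by $M=\CP^n\times\CP^2$, with its standard K\"ahler structure, and every seam by a Lagrangian torus in $M^-\times M$, so that the moduli space of holomorphic quilts contains a loop of regular points along which it is not orientable.
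\end{theorem}

Tori are spin, so these labels are relatively spin with background class zero. For labels that are neither orientable nor spin, Theorem \ref{thm:w1} computes the first Stiefel--Whitney class of the determinant line. We do not study gluing signs for non-orientable labels.

The orientations are constructed as follows. We deform each linear problem to the model twisted by a divisor, where complex orientations apply. The result is independent of the deformation by Theorem \ref{thm:w1} and one computation, in which a point of the divisor crosses a seam. For the converse, we show that quilts and nodal gluings give generators and relations for the second homology of a mapping cone built from the labels.

Coherent orientations go back to Floer--Hofer \cite{FH}. For bordered surfaces they were developed by Fukaya--Oh--Ohta--Ono \cite{FOOO}, Seidel \cite{Se} and Solomon \cite{So}. We use Georgieva's formula for the first Stiefel--Whitney class \cite{Ge} and the linear gluing theory of \cite{WW}. The twist in \eqref{eq:twisted} is not new: Fukaya \cite[Section 17]{Fu} uses it for the quilts occurring in his construction of functors. Wehrheim and Woodward \cite[Section 6.1]{WW} color a cyclic sequence of odd length by inserting a diagonal. The orientability assertion in (a) could also be obtained by applying that device to every seam. The use of bordism to decide orientation questions is in the spirit of Joyce--Upmeier \cite{JU}. Part (b) concerns smooth quilts of all genera. For strips alone weaker hypotheses can suffice, particularly with twisted coefficients; see Rezchikov \cite{Re}, and Bonciocat \cite{Bo} for an obstruction theory in that setting.

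\section{Determinant lines for quilted Cauchy-Riemann operators}

\subsection{Linear problems}

\begin{definition}{\rm (Quilted surfaces)}
A {\em quilted surface} $\uS$ is a Riemann surface $\Sigma$, compact outside finitely many incoming and outgoing cylindrical ends, with a properly embedded, cooriented, real analytic one-manifold that meets each end in parallel rays. The components $\sigma$ of the one-manifold are the {\em seams}. Cutting along them gives the {\em patches} $S_p$. The patches $p_\pm(\sigma)$ on the two sides of $\sigma$ may coincide. We orient $\sigma$ as the boundary of its positive side. The surface is {\em closed} if it has no ends.
\end{definition}

True boundary components are included by attaching disks, with matching ends, labelled by a point. Boundary nodes then become seam nodes. Any two complex structures on a closed quilted surface can be joined by a path. Indeed, each is standard on some collar of the seams, collars are unique up to isotopy, and the structures that are standard on a given collar form a contractible space.

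\begin{definition}{\rm (Linear problems)}
A {\em problem} $P$ on $\uS$ consists of Hermitian bundles $E_p\to S_p$ of ranks $n_p$, Lagrangian subbundles of positive rank
\[ F_\sigma\subset E_{\sigma,-}^-\oplus E_{\sigma,+},\qquad E_{\sigma,\pm}=E_{p_\pm(\sigma)}|_\sigma, \]
and a real Cauchy-Riemann operator $D_P$. On each end the data are translation invariant, with non-degenerate {\em limit}. The problem is {\em oriented} if the $F_\sigma$ are oriented. We write
\[ V_\sigma=F_\sigma\oplus E_{\sigma,-}, \]
regarded as a real bundle.

The {\em model problem} $P^0=P^0_{\uS}$ has $E_p=\C^{n_p}$ and $F_\sigma=\R^{n_{p_-(\sigma)}}\oplus\R^{n_{p_+(\sigma)}}$. Its operator is $\overline\partial$, perturbed on the ends to $\partial_s+i\partial_t+\epsilon$ with $\epsilon>0$ small.
\end{definition}

The operators with given bundles and limits form an affine space. Hence the set $\Or(P)$ of orientations of $\det D_P$ depends only on the bundles and limits. We grade it by the index mod $2$ and use the Koszul rule for tensor products.

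\subsection{Gluing}\label{sec:gluing}

We recall the linear gluing theory from \cite[Sections 2.4--2.6, 4.3, 4.4]{WW}. The analysis is local near the gluing region and does not involve colorings. Direct sums and disjoint unions give tensor products of the sets $\Or$. One can form a glued problem $P^\#$ in three ways.
\begin{enumerate}
\item[(i)] Glue an outgoing end to an incoming end with the same limit. Then $\Or(P^\#)\cong\Or(P)$.
\item[(ii)] Form the connected sum at two interior points whose fibers are identified. Using the complex orientation of the fiber, $\Or(P^\#)\cong\Or(P)$.
\item[(iii)] Form the connected sum at two seam points $w,w'$, given identifications of the fibers of $E_{\sigma,\pm}$ that carry $F_w$ to $F_{w'}$. Then $\Or(P^\#)\otimes\Or(F_w)\cong\Or(P)$. The seams change by an oriented band surgery.
\end{enumerate}
These isomorphisms are continuous in families, and commute with one another and with direct sums. On closed surfaces without seams, (ii) preserves complex orientations.

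\subsection{The first Stiefel--Whitney class}

Consider a loop of problems, constant on the ends, over a family of quilted surfaces whose monodromy preserves every patch and every seam. A compact seam sweeps out a torus $T_\sigma\to S^1$, of which we choose a section $\lambda_\sigma$. A non-compact seam sweeps out a cylinder. Collapsing its two ends gives a sphere $T_\sigma$, to which the bundles descend.

\begin{theorem}\label{thm:w1}{\rm (Holonomy of the determinant line)} For any such loop,
\begin{equation}\label{eq:w1}
\langle w_1(\det D),S^1\rangle=\sum_\sigma\langle w_2(V_\sigma),T_\sigma\rangle+\sum_{\sigma\ \mathrm{compact}}\bigl(\langle w_1(F_\sigma),\sigma\rangle+1\bigr)\langle w_1(F_\sigma),\lambda_\sigma\rangle .
\end{equation}
\end{theorem}

For a compact unquilted surface, with $\sigma$ running over the boundary circles and $V_\sigma=F_\sigma$, this is Georgieva's theorem \cite[Theorem 1.1]{Ge}. We reduce to that case.

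\begin{proof}
\step{Step 1: Removing the ends.} Put the bundles of one member of the loop on the mirror image of its surface, with any operator having the same limits. Glue this constant family to the loop along all ends. The left side of \eqref{eq:w1} is unchanged. Each non-compact seam becomes a circle, and the bundles on its torus are constant over the mirror half. That torus has the same value of $w_2$ as the original sphere, and $w_1$ vanishes on a section in the mirror half. The compact seams of the mirror contribute zero. So we may assume that the surfaces are closed. Their union is an oriented three-manifold $W$.

\step{Step 2: Removing the Chern numbers.} The bundle $E^-_{\sigma,-}\oplus E_{\sigma,+}$ is a complexification, so $E_{\sigma,-}$ and $E_{\sigma,+}$ have the same Chern number $k_\sigma$ on $T_\sigma$. The class $c_1(E_p)$ vanishes on the boundary of the region swept out by $S_p$. Therefore
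\[ \sum_{p_+(\sigma)=p}k_\sigma=\sum_{p_-(\sigma)=p}k_\sigma . \]
Thus $(k_\sigma)$ is a cycle in the dual graph of the quilt. It is realized by a union of closed curves in one fiber of $W$. By Poincar\'e duality there is a complex line bundle $N\to W$ of degree $-k_\sigma$ on each $T_\sigma$.

Add to the loop the summand $N$, with diagonal seam conditions. This summand has a complex linear operator, so the left side of \eqref{eq:w1} is unchanged. The bundle $V_\sigma$ gains the summand $N\oplus N$, and $w_1(F_\sigma)$ is unchanged, so the right side is unchanged too. We may therefore assume that all $E_{\sigma,\pm}$ are trivial on the tori.

\step{Step 3: Splitting.} Add the model family of rank four on every patch. It is the sum of two equal families, so this changes neither side. Now $F_\sigma$ is a map from $T_\sigma$ to $\Lambda(n_-+n_+)$, where $\Lambda(n)=U(n)/O(n)$ and $n_\pm\ge4$. The inclusion $\Lambda(n_+)\to\Lambda(n_-+n_+)$ is an isomorphism on $\pi_1$ and $\pi_2$. So $F_\sigma$ is homotopic to $\R^{n_-}\oplus F'_\sigma$ with $F'_\sigma\subset E_{\sigma,+}$. The problem becomes a sum of unquilted problems, and $F'_\sigma$, $F_\sigma$, $V_\sigma$ have the same Stiefel--Whitney classes. Apply Georgieva's theorem to the bordered patches and complex orientations to the closed ones.
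\end{proof}

\section{Twisted relative spin structures}

\subsection{Framings and the obstruction class}

A {\em framing} of an oriented bundle $V$ over a circle is a homotopy class of oriented trivializations of $V\oplus\R^3$. Over an arc we use homotopy relative to given frames at the endpoints. In either case there are exactly two framings.

We use normalized singular chains throughout. {\em Framing data} on an oriented bundle $V\to X$ consist of a frame of $V\oplus\R^3$ at each point, and a framing along each singular one-simplex, constant along constant simplices. The obstructions to extension over singular two-simplices form a cocycle $w\in C^2(X;\Z_2)$ representing $w_2(V)$. Let $g:\Gamma\to X$ be a map from a compact oriented surface with subdivided boundary, and $[\Gamma]$ a fundamental chain. Then $w(g_*[\Gamma])$ is the sum of the obstructions to extending the boundary framing over the components of $\Gamma$.

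\begin{definition}\label{def:structure}{\rm (Twisted relative spin structures)}
Orient the $L_\alpha$, and choose framing data on
\[ V_\alpha=TL_\alpha\oplus\pi_-^*TM_{\alpha_-}, \]
with obstruction cocycles $w_\alpha$. A {\em twisted relative spin structure} consists of these choices, cocycles $b_i\in C^2(M_i;\Z_2)$, and cochains $a_\alpha\in C^1(L_\alpha;\Z_2)$ with
\[ \delta a_\alpha=w_\alpha+\pi_-^*b_{\alpha_-}+\pi_+^*b_{\alpha_+}. \]
\end{definition}

Such a structure exists exactly when the labels are twisted relatively spin. We may always arrange $a_\alpha=0$, by changing the framing along each simplex on which $a_\alpha$ is nonzero.

The definition can be restated using the complex of free abelian groups
\[ \cC_k=\bigoplus_iC_k(M_i)\oplus\bigoplus_\alpha C_{k-1}(L_\alpha),\qquad
\partial(m,l)=\bigl(\partial m-(\pi_{+*}-\pi_{-*})l,\,-\partial l\bigr). \]
The {\em obstruction cocycle} is
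\[ \Theta:\cC_3\to\Z_2,\qquad\Theta(m,l)=\sum_\alpha w_\alpha(l_\alpha). \]
Given the orientations and framing data, a twisted relative spin structure is the same as a cochain $\beta=(b,a):\cC_2\to\Z_2$ with $\delta\beta=\Theta$.

\subsection{Colorings, diagonals and compositions}

\begin{example}\label{ex:colored}{\rm (Colored quilts)}
On $L_\alpha$ we have $TM_{\alpha_-}\oplus TM_{\alpha_+}\cong TL_\alpha\oplus TL_\alpha$ as real bundles. So if $L_\alpha$ is orientable, then $\pi_-^*w_2(M_{\alpha_-})=\pi_+^*w_2(M_{\alpha_+})$. Consider a colored surface with relatively spin labels, and give each patch and each seam its own index. Adding $w_2(M_p)$ to the background class of every patch of one color gives a solution of \eqref{eq:twisted}.
\end{example}

\begin{example}\label{ex:compose}{\rm (Diagonals and compositions)}
Doubling framing data on a bundle $E$ gives framing data on $E\oplus E$ with obstruction zero. Thus the diagonal of $M$ has a twisted relative spin structure with any background $(b,b)$.

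Suppose that $L_{02}=L_{01}\circ L_{12}$ is a transverse, embedded composition. The exact sequence $0\to TL_{02}\to TL_{01}\oplus TL_{12}\to TM_1\to0$ orients $L_{02}$ and gives
\begin{equation}\label{eq:V}
V_{01}\oplus V_{12}\cong V_{02}\oplus TM_1\oplus TM_1 .
\end{equation}
Take structures with $a=0$ and backgrounds $(b_0,b_1)$ and $(b_1,b_2)$, and use doubled framing data on $TM_1\oplus TM_1$. Then \eqref{eq:V} induces framing data on $V_{02}$ with obstruction $b_0+b_2$. So structures compose without any shift of background.
\end{example}

\section{Orientations for families of linear problems}

\subsection{The twisting construction}

Call a problem {\em standard} if it is oriented and agrees with the model on the ends. A {\em framing} $\tau$ of a standard problem is a framing of each $V_\sigma$, relative to the standard frames on the ends.

Let $z$ be an interior point of a patch with $n_p>0$. To {\em twist} at $z$ by $d\in\Z$ is to glue in a sphere carrying $\mathcal O(d)\oplus\C^{n_p-1}$. This leaves the surface unchanged, alters the bundle only near $z$, and raises the index by $2d$. Twisting the model along a divisor $Z=\sum d_jz_j$ gives a standard problem $P_Z$ with a standard framing. The complex orientations for the spheres give an isomorphism
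\[ \psi_Z:\Or(P_Z)\to\Or(P^0). \]
Since gluing commutes with direct sums, only the first line summand of each $E_p$ is involved.

\begin{proposition}\label{prop:Psi}{\rm (Orientations via framings)}
There are unique isomorphisms $\Psi(P,\tau):\Or(P)\to\Or(P^0)$, defined for all framed standard problems, such that
\begin{enumerate}
\item[(a)] $\Psi$ is continuous in families and natural under isomorphisms;
\item[(b)] changing the framing of one seam changes the sign of $\Psi$;
\item[(c)] $\Psi=\psi_Z$ on $P_Z$ with its standard framing.
\end{enumerate}
\end{proposition}

The proof uses two lemmas.

\begin{lemma}\label{lem:deform}{\rm (Deformation to a twisted model)}
Every standard problem can be deformed through standard problems to some $P_Z$. Suppose that the fibers at some pairs of points are identified as in Section \ref{sec:gluing}, preserving the orientation of $F$. Then the deformation can be chosen to carry these identifications to the identity maps of the model.
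\end{lemma}

\begin{proof}
The seams, with the given pairs of points identified, form a graph. Subdivide it so that each component has a vertex. Trivialize the bundles $E_{\sigma,\pm}$ over the graph, extending the trivializations on the ends. Then $F$ is a map from the graph to spaces $U(n)/SO(n)$, where $n=n_-+n_+>0$. These spaces are connected, so we may assume that $F$ is standard at the vertices.

If $n_\pm>0$, then $\pi_1U(n_\pm)\to\pi_1(U(n)/SO(n))=\Z$ is an isomorphism. After changing one trivialization along each edge, we can therefore deform $F$ to the standard constant condition. Now $E_p$ is trivialized over the boundary and the ends of $S_p$. Trivialize it also at the interior nodes, compatibly with the identifications. A bundle with such trivializations is determined by its rank and relative Chern number, so it is a twist of the trivial bundle.
\end{proof}

Consider a path $\gamma$ of standard problems on a fixed surface, from $P_Z$ to $P_{Z'}$. Define $s(\gamma)=\pm1$ as the product of two signs. The first compares $\psi_Z$ with $\psi_{Z'}$ under transport along $\gamma$. The second is $(-1)^k$, where $k$ is the number of seams on which the standard framing is not transported to the standard framing. The sign $s$ is multiplicative under concatenation.

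\begin{lemma}\label{lem:path}{\rm (Independence of the path)} We have $s(\gamma)=1$ for every $\gamma$.
\end{lemma}

\begin{proof}
\step{Step 1: Loops.} If $Z=Z'$, then $k\equiv\sum_\sigma\langle w_2(V_\sigma),T_\sigma\rangle$ mod $2$. The last sum in \eqref{eq:w1} vanishes because $F$ is oriented. So $s(\gamma)=1$ by Theorem \ref{thm:w1}. It now suffices to find one path with $s=1$ between any two twisted models that can be joined at all.

\step{Step 2: Moving the divisor inside the patches.} This changes no framing, and $\psi_Z$ varies continuously. Suppose that the points of $Z$ in a patch lie in a small disk. Gluings commute and preserve complex orientations. So twisting at these points is the same, compatibly with $\psi_Z$, as twisting once by their total degree. Thus divisors with the same degree on every patch are joined by a path with $s=1$.

\step{Step 3: Crossing a seam.} Suppose that both sides of $\sigma$ have positive rank. Over an arc $I\subset\sigma$, rotate the condition $\R\oplus\R$ on the first line summands to the diagonal, tapering the rotation off near $I$. The first summand is now unquilted across $I$. Move a point of the divisor across $I$, and then undo the rotation.

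The twisting isomorphism is continuous along the whole path, and the untwisted problem traverses a path followed by its reverse. So $\psi_Z$ is transported to $\psi_{Z'}$.

For the framing, the two rotations cancel. During the crossing, $V_\sigma$ over $I\times[0,1]$ has the form
\[ N\oplus N\oplus(\text{trivial bundle}). \]
Here $N$ is the twisted line bundle, trivialized on the boundary of the square. One copy of $N$ comes from the diagonal in $F_\sigma$ and the other from $E_{\sigma,-}$. The obstruction to extending the framing is twice the relative Euler number of $N$, which is zero mod $2$. Hence $s=1$.

\step{Step 4: Conclusion.} Every problem splits over the connected components of the union of the patches of positive rank. On each component, the index of $P_Z$ is the index of the model plus twice the degree of $Z$ there. So if $P_Z$ and $P_{Z'}$ can be joined, then $Z$ and $Z'$ have the same degree on each component. They are then joined by paths from Steps 2 and 3.
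\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Psi}]
Deform $P$ to some $P_Z$ by Lemma \ref{lem:deform}, and transport $\tau$. Define $\Psi$ by transporting $\psi_Z$ back, with one minus sign for each seam whose transported framing is not standard. This definition is forced by (a)--(c), and is independent of the deformation by Lemma \ref{lem:path}. It is therefore natural. In a family the deformation can locally be chosen continuously, and $\psi_Z$ is continuous, also as the complex structure varies. This proves (a), and (b) and (c) hold by construction.
\end{proof}

\subsection{Behavior under gluing}

When gluing framed problems at a seam node, we require the orientations of $F$ and the frames to agree at the node. We identify $\Or(F_w)$ with its counterpart for the model using the orientation. The glued problem inherits a framing.

\begin{proposition}\label{prop:glue}{\rm (Gluing signs)}
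The isomorphisms $\Psi$ intertwine disjoint union and the gluings {\rm (i)--(iii)} with the same operations on the model. If $Q$ is a model problem on the same surface, then $\Psi(P\oplus Q)=\Psi(P)\otimes1$.
\end{proposition}

In the last statement, the sum of two models is identified with a model by permuting coordinates. The same permutation is used for orientations and framings.

\begin{proof}
Each identity holds up to a sign that is constant under deformation. By Lemma \ref{lem:deform} we may assume that $P=P_Z$, with $Z$ away from the gluing region and with standard identifications and frames at the nodes. Changing the framing along an arc between consecutive nodes or ends changes the framing of exactly one seam before gluing, and of exactly one seam after gluing. So we may assume that the framing is standard. Each identity then says that the operation commutes with gluing in the spheres at $Z$. This holds by Section \ref{sec:gluing}. No Koszul signs occur, because twisting changes indices by even numbers.
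\end{proof}

\subsection{Connectors}

A {\em connector} is an oriented problem on a quilted cylinder, with a framing relative to given frames at its two limits. Any two oriented limits with the same strips and ranks are joined by a connector, since oriented Lagrangian Grassmannians are connected.

Let $C$ be a connector from $y$ to $x$. Reflecting its bundles and framing gives a connector $C'$ from $x$ to $y$. The bundles of $C'\#C$ are pulled back by a folding map of $\R$. Retracting the fold deforms $C'\#C$, with its framing, to the translation invariant problem at $x$. That problem is invertible, so we obtain a pairing
\begin{equation}\label{eq:pair}
\Or(C')\otimes\Or(C)\to\{\pm1\}.
\end{equation}

\subsection{Composition of seam conditions}\label{sec:compose}

Suppose that a patch $S_1=\sigma\times[0,\delta]$ is a strip or annulus between distinct seams $\sigma_{01},\sigma_{12}$, cooriented in the same direction. Let $E_0,E_2$ be the bundles on the two sides, with $n_0+n_2>0$. Let $\uS^\circ$ be the surface with $S_1$ collapsed. The discussion applies equally to several such patches, no two adjacent.

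A problem is {\em composable} if
\begin{itemize}
\item $E_1$ is pulled back from $\sigma$;
\item the limits have no zeroth order term on $S_1$; and
\item the difference map $F_{01}\oplus F_{12}\to E_1$ is onto.
\end{itemize}
The kernel of the difference map is then isomorphic to the composition $F_{02}$. This defines a problem $P^\circ$ on $\uS^\circ$. Orientations and framings of $P$ induce those of $P^\circ$ as in \eqref{eq:V}.

We identify determinant lines by the deformation of \cite[Section 4.6]{WW}, which can be described as follows. Regard
\[ F_{01}\oplus F_{12}\subset(E_0^-\oplus E_2)\oplus(E_1\oplus E_1^-) \]
as a single Lagrangian condition on the four boundary values over each point of $\sigma$. Write $E_1\oplus E_1^-=\Delta\oplus\Delta^\perp$. Scale $\Delta$ by $\rho$ and $\Delta^\perp$ by $\rho^{-1}$, and let $\rho\to0$. The condition converges to $F_{02}\oplus\Delta^\perp$.

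The limits stay non-degenerate. Indeed, an element of the kernel of a limiting operator is constant across $S_1$, so that kernel is always the one for $P^\circ$. At $\rho=0$ the problem is the sum of $P^\circ$ and a problem on $S_1$ that is antiperiodic in the transverse direction. The latter is invertible for the operator defined by a unitary connection pulled back from $\sigma$. We obtain
\[ \kappa:\Or(P)\to\Or(P^\circ). \]
This map is continuous in composable families. It commutes with direct sums, gluing along ends, and twisting outside $S_1$.

The {\em composable model} $P^1$ is obtained from $P^0$ by setting $F_{12}=i\R^{n_1}\oplus\R^{n_2}$ and dropping the zeroth order term on $S_1$. Choose its orientation, and frames at its limits, so that they induce the standard ones on $(P^1)^\circ=P^0_{\uS^\circ}$. For each end $e$ fix a connector $K_e$ between the limits of $P^0$ and $P^1$. For a problem $P$ with the limits of $P^1$, let $KP$ be the standard problem obtained by attaching the $K_e$.

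\begin{proposition}\label{prop:compose}{\rm (Universality of composition)}
For framed, oriented, composable problems $P$ with the limits of $P^1$, the isomorphism
\[ \Or(P^0_{\uS})\xrightarrow{\Psi^{-1}}\Or(KP)\cong\Or(P)\otimes\bigotimes_e\Or(K_e)
\xrightarrow{\Psi\kappa\otimes1}\Or(P^0_{\uS^\circ})\otimes\bigotimes_e\Or(K_e) \]
is independent of $P$ and of its framing.
\end{proposition}

\begin{proof}
The isomorphism is constant under composable deformations. Changing the framing of a seam of $\uS$ changes the framing of exactly one seam of $\uS^\circ$, so the isomorphism does not depend on the framing. By Proposition \ref{prop:glue} it is unchanged by twisting outside $S_1$. It remains to deform $P$, through composable problems, to such a twist of $P^1$.

By the last part of Proposition \ref{prop:glue}, we may first add a model summand of rank two on every patch other than $S_1$. So assume $n_0,n_2\ge2$.

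A pair $(F_{01},F_{12})$ fails to be composable exactly when some real line in $E_1$ lies in both $F_{01}$ and $F_{12}$. The Lagrangian subspaces of $\C^n$ containing a given line have codimension $n$. So the non-composable pairs lie in the image of a compact manifold whose dimension is less than that of the space of all pairs by
\begin{equation}\label{eq:codim}
(n_0+n_1)+(n_1+n_2)-(2n_1-1)=n_0+n_2+1 .
\end{equation}
Trivialize $E_1$ along $\sigma$. As in Lemma \ref{lem:deform}, choose trivializations of $E_0$ and $E_2$ in which $F_{01}$ and $F_{12}$ are homotopic, relative to the ends, to the conditions of $P^1$. The homotopy is a two-parameter family of pairs. Since \eqref{eq:codim} is at least three, a generic homotopy is composable throughout. Treat the remaining seams and patches as in Lemma \ref{lem:deform}.
\end{proof}

Even without stabilization, \eqref{eq:codim} is at least two. So the space of oriented composable pairs is connected, and every oriented composable limit is joined to that of $P^1$ by a composable connector.

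\section{Orientations for moduli of quilts}

Label each seam $\sigma$ by some $L_\alpha$, and the patches $p_\pm(\sigma)$ by $M_{\alpha_\pm}$. A {\em smooth quilt} $u$ is a collection of smooth maps from the patches that satisfies the seam conditions and converges on each end to a non-degenerate generalized intersection point. Pulling back tangent bundles gives a problem $P_u$, after a canonical deformation far out on the ends. For pseudoholomorphic $u$, the linearized operator is an operator for this problem. So $\Or(P_u)$ is the set of orientations of the moduli space at a regular point $u$.

\subsection{Construction of the orientations}

Fix orientations of the $L_\alpha$ and framing data on the $V_\alpha$. Compactify each end by a circle, in which each strip contributes one singular one-simplex. Subdivide the seams into positively oriented edges, giving chains $[\sigma]$. Choose fundamental chains $[S_p]$ with the corresponding boundaries, and put
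\[ z=\Bigl(\sum_pu_*[S_p],\ \sum_\sigma u_*[\sigma]\Bigr)\in\cC_2 . \]
We call $z$ a {\em chain for} $u$. It is a cycle if $\uS$ is closed. The framing data along the edges give a framing $\tau(z)$ of $P_u$.

\begin{lemma}\label{lem:transport}{\rm (Transport along homotopies)}
Consider a homotopy from $u$ to $u'$ with fixed limits, possibly constant. Let $z,z'$ be any chains for $u,u'$, and let $\Gamma$ be the union of the surfaces $\sigma\times[0,1]$. There is a chain $c=(m,l)\in\cC_3$ with $\partial c=z-z'$, where $l$ is the image of a fundamental chain of $\Gamma$. The number of seams on which $\tau(z)$ is not transported to $\tau(z')$ is $\Theta(c)$ mod $2$.
\end{lemma}

\begin{proof}
Choose $[\Gamma]$ extending the two subdivisions. In $S_p\times[0,1]$, the difference of the two fundamental chains of $S_p$ is completed to a cycle by the adjacent parts of $[\Gamma]$ and by prisms over the limits. The prisms map to degenerate chains. The cycle bounds: either $H_2(S_p)=0$, or $S_p$ is closed and the two fundamental classes agree. The images of the bounding chains form $m$. The last statement is the obstruction property of the cocycles $w_\alpha$.
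\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm (a)}]
\step{Step 1: Definition.} For each limit $x$ choose a connector $C_x$ from the model limit to $x$. At $x$ we use the frames from the framing data. For an end $e$ with limit $x$, put $o_e=\Or(C_x)$ if $e$ is incoming and $o_e=\Or(C'_x)$ if it is outgoing. Attaching these connectors to $P_u$ gives a framed standard problem $\widehat P_u$, with $\Or(\widehat P_u)\cong\Or(P_u)\otimes\bigotimes_eo_e$. Given a twisted relative spin structure $\beta$, define
\begin{equation}\label{eq:Phi}
\Phi_u=(-1)^{\beta(z)}\,\Psi(\widehat P_u,\tau(z)).
\end{equation}
In Lemma \ref{lem:transport} we have $\beta(z)-\beta(z')=\Theta(c)$. By Proposition \ref{prop:Psi}, $\Phi_u$ is therefore independent of $z$ and continuous in families. It is also natural and multiplicative under disjoint union.

\step{Step 2: Gluing at nodes.} After a homotopy, $u$ is constant near the nodes, and the glued quilt $u^\#$ factors through the map that collapses the neck. Take the seam nodes to be vertices of the subdivision, and subdivide the glued seams so that their edges have the same images. The two patch chains then differ by a boundary in the nodal patches. So
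\begin{equation}\label{eq:samechain}
z-z^\#=\partial(m,0),
\end{equation}
and $\tau(z^\#)$ is the glued framing. Hence $\beta(z)=\beta(z^\#)$, and Proposition \ref{prop:glue} shows that $\Phi$ commutes with the gluing.

\step{Step 3: Gluing along ends.} Let an outgoing and an incoming end have the same limit $x$. We may assume that $u$ equals $x$ far out on both. Their contributions to $\partial z$ cancel, so $z$ also serves as a chain for $u^\#$. Gluing the corresponding ends of $\widehat P_u$ gives $\widehat P_{u^\#}$ with $C'_x\#C_x$ inserted in the neck. Retracting this insertion acts by the pairing \eqref{eq:pair}, because gluings commute. By Proposition \ref{prop:glue}, $\Phi_u$ becomes $\Phi_{u^\#}$ once the two factors $o_e$ are contracted by \eqref{eq:pair} and the ends of the model are glued.

\step{Step 4: Composition.} Give an embedded composition $L_{02}=L_{01}\circ L_{12}$ the structure of Example \ref{ex:compose}, with $a=0$. A quilt $u^\circ$ on $\uS^\circ$ lifts to a quilt $u$ on $\uS$ that is constant across $S_1$. With no Hamiltonian perturbation on $S_1$, the problem $P_u$ is composable and $P_u^\circ=P_{u^\circ}$.

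Use the same subdivision on both sides of $S_1$. Then $u_*[S_1]$ is a cycle that factors through a one-manifold, so $b_1$ vanishes on it. Hence $\beta(z)=\beta(z^\circ)$.

At each end choose a composable connector between the limit of $P^1$ and that of $u$. Use its collapse as the connector for $u^\circ$, and its concatenation with $K_e$ as the connector for $u$. Then $\kappa$ gives $o_e\cong o_e^\circ\otimes\Or(K_e)$. With these identifications, $\kappa$ intertwines $\Phi_u$ and $\Phi_{u^\circ}$ through the isomorphism of Proposition \ref{prop:compose}, which does not depend on $u$.
\end{proof}

\begin{remark}{\rm (Dependence on the connectors)}
Apply $\Phi$ to the translation invariant quilt at $x$, with different connectors at its two ends. This identifies the sets $o_e$ for the two choices. By Step 3, the identification intertwines the resulting maps $\Phi_u$.
\end{remark}

\subsection{Classification of coherent orientations}

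\begin{definition}\label{def:coherent}{\rm (Coherent systems)}
Fix orientations of the $L_\alpha$. A {\em coherent system} assigns to every smooth quilt $u$ on a closed quilted surface a bijection $\Omega_u:\Or(P_u)\to\Or(P^0_{\uS})$. The assignment must be continuous in families, natural under isomorphisms of the domain, and multiplicative under disjoint union. It must intertwine gluing at interior and seam nodes with the same gluing for the model.
\end{definition}

Let $\Omega$ be a coherent system, and fix any framing data on the $V_\alpha$. Define $\phi(u,z)\in\Z_2$ by
\[ \Omega_u=(-1)^{\phi(u,z)}\Psi(P_u,\tau(z)). \]
It is additive under disjoint union. We must show that $\phi(u,z)=\beta(z)$ for some $\beta$ with $\delta\beta=\Theta$. We use the standard fact that oriented bordism and integral homology agree in degrees at most three \cite{CF}.

\begin{lemma}\label{lem:represent}{\rm (Generators)}
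Every class in $H_2(\cC)$ is represented by a chain for a closed quilt.
\end{lemma}

\begin{proof}
Let $(m,l)$ be a cycle. After adding a boundary, $l$ is the chain of a union of subdivided smooth loops in the $L_\alpha$. The images of these loops in $M_i$ under $\pi_\pm$, taken with signs $\pm$, are bounded by $m_i$. So they bound a compact oriented surface mapped to $M_i$. After adding closed components, its chain differs from $m_i$ by a boundary. Glue these surfaces along the loops.
\end{proof}

\begin{lemma}\label{lem:relations}{\rm (Relations)}
If a chain $z$ for a closed quilt $u$ satisfies $z=\partial c$, then $\phi(u,z)=\Theta(c)$.
\end{lemma}

\begin{proof}
\step{Step 1: Moves.} Consider the following ways of passing from $u$ to $u'$:
\begin{enumerate}
\item[(H)] a homotopy, possibly changing the complex structure;
\item[(G)] gluing at an interior or seam node, or the inverse operation;
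\item[(S)] adding or deleting a constant sphere with at most one seam.
\end{enumerate}
Each move has a {\em trace}, which is a cobordism in $\bigsqcup L_\alpha$ from the old seam loops to the new ones. It consists of cylinders, together with a band for a seam gluing, or a disk for a sphere with a seam. The band or disk is mapped to a point.

We claim that for each move there is a chain $c'=(m',l')$, with $l'$ equal to a fundamental chain of the trace modulo boundaries, such that
\begin{equation}\label{eq:move}
\partial c'=z-z',\qquad\phi(u,z)=\phi(u',z')+\Theta(c').
\end{equation}
For (H) this is Lemma \ref{lem:transport} and the continuity of $\Omega$. In particular, for the other moves we may choose $z$ and $z'$ conveniently.

For (G), use \eqref{eq:samechain} with $l'=0$. Both $\Omega$ and $\Psi$ commute with gluing, so $\phi$ is unchanged. The chain of the trace maps to a cycle that factors through the graph of nodal seams, and is therefore a boundary.

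For (S), the chains of the constant sphere $u_0$ and of the disk are zero. Glue two copies of $u_0$ at a node, on the seam if there is one. The result is a copy of $u_0$. So $2\phi(u_0,0)=\phi(u_0,0)$, that is, $\phi(u_0,0)=0$. This proves the claim.

\step{Step 2: Removing the seams.} Write $c=(m,l)$. Then $-\partial l$ is the chain of the seam loops of $u$. So there is an oriented cobordism $g:\Gamma\to\bigsqcup L_\alpha$ from these loops to the empty set. After adding closed components, $g_*[\Gamma]-l$ is a boundary. Choose a handle decomposition of $\Gamma$ relative to its boundary. Deform $g$, relative to the boundary, so that it is constant on each handle.

We realize $\Gamma$ as the trace of a sequence of moves. Between the handles, $g$ is a homotopy of the seam loops. This extends over collars to a homotopy of the quilt. A $0$-handle is realized by adding a constant sphere with one seam. A $1$-handle is realized by gluing at two seam points with the same image.

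A $2$-handle is attached to a seam on which the quilt is constant. After a move (H), the quilt is constant on a collar on each side of this seam. It is then obtained by two interior gluings from a disjoint union, one part of which is a constant sphere containing the seam. Undo these gluings and delete the sphere.

We arrive at a quilt $u'$ without seams. Summing \eqref{eq:move} gives a chain $c'=(m',l')$ satisfying \eqref{eq:move}, with $l'-l=\partial k$ for some $k$. In particular $\Theta(c')=\Theta(c)$, so
\[ \phi(u,z)=\phi(u',z')+\Theta(c). \]
Moreover $c-c'-\partial(0,k)$ has the form $(m'',0)$ and has boundary $z'$. Thus $u'$ is a closed surface that is null-homologous in $\bigsqcup M_i$.

\step{Step 3: Removing the patches.} The map $u'$ extends over a compact oriented three-manifold. Choose a handle decomposition and make the extension constant on each handle. Handles of index $0$ and $3$ give moves (S). Handles of index $1$ and $2$ give interior gluings and their inverses. So $u'$ is joined to the empty quilt by moves with empty trace, and $\phi(u',z')=0$ by \eqref{eq:move}.
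\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm (b)}]
Consider the constant quilts on the round sphere with an equatorial seam labelled $L_\alpha$. At $y\in L_\alpha$ the operator is surjective with kernel $T_yL_\alpha$. So the determinant line over this family is $\det TL_\alpha$. This proves the first statement.

Let $\Omega$ be a coherent system. Given a cycle $\zeta\in\cC_2$, use Lemma \ref{lem:represent} to write $\zeta=z+\partial c$, where $z$ is a chain for a closed quilt $u$. Put
\[ \beta(\zeta)=\phi(u,z)+\Theta(c). \]
To see that this is well defined, fix a similar expression $-\zeta=z''+\partial c''$, with quilt $u''$. Lemma \ref{lem:relations}, applied to $u\sqcup u''$, gives
\[ \phi(u,z)+\Theta(c)=-\phi(u'',z'')-\Theta(c''). \]
The right side does not depend on $(u,z,c)$.

The function $\beta$ is additive, by taking disjoint unions. The empty quilt shows that $\beta(\partial c)=\Theta(c)$. The cycles form a direct summand of $\cC_2$, because the quotient embeds in the free abelian group $\cC_1$. So $\beta$ extends to a homomorphism $\cC_2\to\Z_2$, and $\delta\beta=\Theta$. This is a twisted relative spin structure. Since $\beta(z)=\phi(u,z)$, formula \eqref{eq:Phi} gives $\Phi_u=\Omega_u$.
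\end{proof}

\begin{remark}{\rm (The set of coherent systems)}
Fix the orientations and framing data. By \eqref{eq:Phi} and Lemma \ref{lem:represent}, two structures induce the same system exactly when their difference vanishes on $H_2(\cC)$. So coherent systems exist if and only if $[\Theta]=0$ in $H^3(\cC;\Z_2)$, and they then form a torsor over $\Hom(H_2(\cC),\Z_2)$. For one Lagrangian $L\subset M$, the obstruction is the image of $w_2(L)$ in $H^3(M,L;\Z_2)$, and the group is $\Hom(H_2(M,L),\Z_2)$.
\end{remark}

\section{Non-orientable moduli spaces with spin labels}

In this section we prove Theorem \ref{thm:example}. The plan is to construct a loop of holomorphic maps first, and then to fit Lagrangian tori to it.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Since there is no coloring, the dual graph contains a cycle of odd length. It is realized by an oriented closed curve $\gamma\subset\Sigma$. The intersection numbers $k_\sigma=\gamma\cdot\sigma$ have odd sum. Put $T_\sigma=\sigma\times S^1$.

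\step{Step 1: A loop of holomorphic maps.} By Poincar\'e duality there is a line bundle $N\to\Sigma\times S^1$ of degree $k_\sigma$ on each $T_\sigma$, and of degree at least $2g(\Sigma)+1$ on $\Sigma$. A connection makes each restriction $N_\theta$, $\theta\in S^1$, a very ample holomorphic line bundle with $H^1(N_\theta)=0$. The spaces $H^0(N_\theta)$ form a complex vector bundle over $S^1$, which is trivial. Choose a frame $s=(s_0,\dots,s_r)$ and define
\[ v_\theta=[\,s:e^{i\theta}s:0\,]:\Sigma\to\CP^n,\qquad n=2r+2 . \]
The total map $v:\Sigma\times S^1\to\CP^n$ is an embedding, since it factors as $([s],[1:e^{i\theta}])$ followed by a Segre embedding. We have $v^*\mathcal O(1)=N$, so $v^*T\CP^n$ has degree
\[ (n+1)k_\sigma\equiv k_\sigma\pmod 2 \]
on $T_\sigma$. The Euler sequence gives $H^1(v_\theta^*T\CP^n)=0$. Fix $q\in\CP^2$ and set $u_\theta=(v_\theta,q):\Sigma\to M$.

\step{Step 2: Conditions in the second factor.} Identify $T_q\CP^2$ with $\C^2$. The complexification of $N|_{T_\sigma}$, regarded as a real bundle, is $N\oplus N^-$. This is trivial on $T_\sigma$. So there is an oriented Lagrangian subbundle $G_{\sigma,+}\subset T_\sigma\times\C^2$ with $\langle w_2(G_{\sigma,+}),T_\sigma\rangle=k_\sigma$ mod $2$. Put $G_{\sigma,-}=\R^2$. These bundles give a loop of boundary conditions $G_\theta$ for $\overline\partial$ on each patch.

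We modify $G$ to make these operators surjective. Choose a holomorphic function $f$ on the patch, smooth up to the boundary, with an interior zero and no zero on the boundary. For example, take a non-constant meromorphic function on the double with poles only in the mirror half, and subtract a generic interior value.

The cokernel for $G_\theta$ is dual to the space of holomorphic one-forms $\eta$, with values in $(\C^2)^*$, whose pairing with $G_\theta$ restricts to a real form on the boundary. If $\eta$ is such a form for $f^jG_\theta$, then $f^j\eta$ is one for $G_\theta$, and it vanishes to order at least $j$ at the zero of $f$.

The order of vanishing of nonzero such forms for $G_\theta$ is bounded uniformly in $\theta$. Otherwise elliptic estimates would give a nonzero holomorphic limit vanishing to infinite order. So for large $j$ the operators with conditions $f^jG_\theta$ are surjective for all $\theta$. Replace $G$ by $f^jG$. This does not change the underlying real bundles.

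\step{Step 3: The Lagrangian tori.} The map $(u,u)$ embeds $T_\sigma$ in the diagonal of $M^-\times M$, so its image is isotropic. Along it consider the Lagrangian subbundle
\[ F_\sigma=\Delta_{T\CP^n}\oplus G_{\sigma,-}\oplus G_{\sigma,+}, \]
which contains the tangent bundle of $T_\sigma$. It is oriented, and $\langle w_2(F_\sigma),T_\sigma\rangle=k_\sigma+k_\sigma=0$. So $F_\sigma/TT_\sigma$ is an oriented bundle of rank $2n+2\ge3$ on a torus with $w_2=0$, and is therefore trivial. Its complexification is the symplectic normal bundle of $T_\sigma$.

Weinstein's isotropic neighborhood theorem \cite{We} states that an isomorphism between the symplectic normal bundles of two isotropic embeddings of a compact manifold is induced by a symplectomorphism of neighborhoods. So a neighborhood of $T_\sigma$ is identified with a neighborhood of $T_\sigma\times\{0\}$ in $T^*T_\sigma\times\C^{2n+2}$, in such a way that $F_\sigma$ becomes $TT_\sigma\oplus\R^{2n+2}$. Let $O\subset\C$ be a small circle through $0$ tangent to $\R$. Then
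\[ L_\sigma=T_\sigma\times O^{2n+2} \]
is a Lagrangian torus in $M^-\times M$. It contains $T_\sigma$ and has tangent bundle $F_\sigma$ along it.

\step{Step 4: Conclusion.} The maps $u_\theta$ form a loop of holomorphic quilts with seam conditions $L_\sigma$. The linearized operator at $u_\theta$ is the sum of the Dolbeault operator of $v_\theta^*T\CP^n$ on $\Sigma$ and the operators of Step 2. All of these are surjective, so each $u_\theta$ is regular. Since $F_\sigma$ is oriented with $w_2(F_\sigma)=0$, Theorem \ref{thm:w1} gives
\[ \langle w_1(\det D),S^1\rangle=\sum_\sigma\langle c_1(u^*TM),T_\sigma\rangle=\sum_\sigma k_\sigma=1\pmod 2 . \qedhere \]
\end{proof}

\begin{remark}
By the implicit function theorem, a loop of regular solutions persists under small perturbations of the equation. So the moduli space remains non-orientable for all nearby perturbation data, including any for which it is regular everywhere. With Example \ref{ex:colored} and Theorem \ref{thm:main}, we conclude the following for a compact connected quilted surface without true boundary. Its regular moduli spaces are orientable for all relatively spin labels if and only if its patches admit a coloring.
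\end{remark}

\end{document}
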